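\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F_\kappa}
\newcommand{\FInv}{\mathscr F_\kappa^{-1}}
\newcommand{\Sscr}{\mathscr S}
\newcommand{\Scirc}{\mathscr S_0}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title[A Euclidean proof of the Dunkl frame theorem]{A Euclidean proof of the self-dual Dunkl frame theorem and of the wavelet and atomic characterizations}
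\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of T.~A.~Bui's theorem that the Dunkl Littlewood--Paley kernels, sampled at arbitrary points of fine dyadic cubes, form a Parseval frame after a positive reweighting. A Dunkl band-limited function is band-limited in the ordinary sense, and this reduces the theorem to one elementary mean value inequality. No Dunkl translation, kernel estimate or maximal function is needed. We also reprove the wavelet and differential atomic characterizations of the Dunkl Besov and Triebel--Lizorkin spaces, for the same full range of indices. The atoms are given by an explicit telescoping formula.
\end{abstract}

\maketitle

\section{Introduction}
Since the work of Frazier and Jawerth \cite{FJ}, frames and smooth atoms have been the standard means of discretizing Besov and Triebel--Lizorkin spaces. A Parseval frame can be obtained from a spectral decomposition whenever products of band-limited functions are integrated exactly by a positive cubature formula. This was done on the sphere by Narcowich, Petrushev and Ward \cite{NPW}, using the cubature of \cite{MNW}, and on Dirichlet spaces by Coulhon, Kerkyacharian and Petrushev \cite{CKP}.

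For the Dunkl transform, decompositions into wavelet-type functions and into Euclidean atoms were first found for restricted indices \cite{HLLW,Bui24}. Bui \cite{Bui} recently constructed a self-dual Parseval frame and obtained wavelet and atomic characterizations for all indices. His proof of the frame theorem starts from the support theorem for Dunkl translations \cite{AAS,Tri} and from pointwise bounds for multiplier kernels and their derivatives \cite{Bui24}. It then passes through a Peetre maximal function for the orbit distance, the Hardy--Littlewood maximal theorem and a sampling theorem. His atoms come from operator atoms, which live on a whole orbit. The orbit is split into clusters at all scales, moments are corrected cluster by cluster, and a further estimate transfers the coefficients. Dziuba\'nski and Hejna-{\L}y\.zwa \cite{DHL} use such clusters for Hardy spaces. We show that all of this can be avoided.

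We first fix the notation. Let $R\subset\R^N$ be a normalized reduced root system with positive subsystem $R_+$, reflections $\sigma_v$, reflection group $G$ and multiplicity $\kappa\ge0$. Put
\[
 dw(x)=\prod_{v\in R}|\ip{x}{v}|^{\kappa(v)}dx,\qquad
 \NN=N+\sum_{v\in R}\kappa(v),\qquad
 d(x,y)=\min_{\sigma\in G}|x-\sigma y|.
\]
With $E$ the Dunkl kernel, the Dunkl operators and the Dunkl transform are
\begin{gather*}
 T_if(x)=\partial_if(x)+\sum_{v\in R_+}\kappa(v)v_i\frac{f(x)-f(\sigma_vx)}{\ip{v}{x}},\\
 \F f(\xi)=c_\kappa^{-1}\int E(-i\xi,x)f(x)\,dw(x),
\end{gather*}
and $L=-\sum_iT_i^2$. Let $\Scirc$ be the subspace of those $\varphi\in\Sscr(\R^N)$ for which $\F\varphi$ vanishes to infinite order at $0$. We write $\ip{f}{\varphi}$ for $\int f\varphi\,dw$ and for the duality between $\Scirc'$ and $\Scirc$. The dyadic cubes of side $2^{-j}$ form the family $\D_j$, and $\D=\bigcup_j\D_j$. The centre of $Q$ is $c_Q$, and $tQ$ is the concentric $t$-fold dilate.

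Fix a real smooth function $\Phi$ supported in $[1/2,2]$ with $\sum_{j\in\Z}\Phi(2^{-j}t)^2=1$ for $t>0$. Let $P_jf=\FInv[\Phi(2^{-j}|\cdot|)\F f]$, and let $K_j(x,y)$ be the kernel of $P_j$.

\begin{definition}
Let $s\in\R$ and $0<p,q\le\infty$. For a sequence of functions $\{g_j\}_{j\in\Z}$, let $\|\{g_j\}\|_X$ denote either
\[
 \big\|\{2^{js}\|g_j\|_{L^p(dw)}\}\big\|_{\ell^q}
 \quad\text{or, if $p<\infty$,}\quad
 \big\|\,\|\{2^{js}g_j\}\|_{\ell^q}\big\|_{L^p(dw)}.
\]
The space $\dot A$ consists of the $f\in\Scirc'$ with $\|f\|_{\dot A}=\|\{P_jf\}\|_X<\infty$. In the first case $\dot A=\dot B^s_{p,q}(dw)$ and we put $p_*=\min\{1,p\}$. In the second case $\dot A=\dot F^s_{p,q}(dw)$ and $p_*=\min\{1,p,q\}$. For scalars $\{b_Q\}_{Q\in\D}$ we put
\[
 \|\{b_Q\}\|_X=\Big\|\Big\{\sum_{Q\in\D_j}|b_Q|\one_Q\Big\}_{j\in\Z}\Big\|_X.
\]
\end{definition}

Constants in $\lesssim$ and $\simeq$ may depend on $R$, $\kappa$ and the fixed parameters, but not on the scale, the cube, the sampling points or the function being estimated.

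\medskip
\noindent\textbf{Main results.}\quad
The following three theorems are Theorems~1.2, 1.3 and~1.5 of \cite{Bui}.

\begin{theorem}[Parseval frame]\label{thm:frame}
There is $J_0=J_0(R,\kappa)$ such that the following holds for $J\ge J_0$. Given any points $x_Q\in Q$, $Q\in\D$, there are weights $\frac12w(Q)\le\omega_Q\le\frac32w(Q)$ for which the real functions
\[
 \psi_Q=\omega_Q^{1/2}K_j(\cdot,x_Q),\qquad j\in\Z,\quad Q\in\D_{j+J},
\]
satisfy, for all $f\in L^2(dw)$,
\[
 \ip{f}{\psi_Q}=\omega_Q^{1/2}P_jf(x_Q),\qquad
 \|f\|_2^2=\sum_Q|\ip{f}{\psi_Q}|^2,\qquad
 f=\sum_Q\ip{f}{\psi_Q}\psi_Q.
\]
The last series converges unconditionally in $L^2(dw)$.
\end{theorem}

Fix such a frame $\Psi=\{\psi_Q\}$, and put $S_\Psi f=\{\ip{f}{\psi_Q}\}$ and $T_\Psi a=\sum_Qa_Q\psi_Q$. Let $\dot a$ be the sequence space with quasi-norm $2^{-Js}\|\{w(Q)^{-1/2}a_Q\}\|_X$. This is the space $\dot b^s_{p,q}$ or $\dot f^s_{p,q}$ of \cite{Bui}.

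\begin{theorem}[Wavelet characterization]\label{thm:wavelet}
For each of the spaces $\dot A$, the maps $S_\Psi:\dot A\to\dot a$ and $T_\Psi:\dot a\to\dot A$ are bounded. For $f\in\dot A$ one has $T_\Psi S_\Psi f=f$ in $\Scirc'$, and hence $\|f\|_{\dot A}\simeq\|S_\Psi f\|_{\dot a}$.
\end{theorem}

\begin{definition}
Let $M\ge1$ and $L_0\ge0$ be integers. A $(p;M,L_0)$-atom for $Q\in\D_\nu$ is a function $a\in C_c^{2M}(\R^N)$, supported in $3Q$, such that $|\partial^\beta a|\le2^{\nu|\beta|}w(Q)^{-1/p}$ for $|\beta|\le2M$ and $\int x^\gamma a\,dw=0$ for $|\gamma|\le L_0$.
\end{definition}

\begin{theorem}[Atomic characterization]\label{thm:atoms}
Assume $2M>s$ and $L_0+1+\NN+s>\NN/p_*$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the $a_Q$ are $(p;M,L_0)$-atoms and $\|\{w(Q)^{-1/p}\lambda_Q\}\|_X<\infty$, then $f=\sum_{Q\in\D}\lambda_Qa_Q$ converges in $\Scirc'$ and $\|f\|_{\dot A}\lesssim\|\{w(Q)^{-1/p}\lambda_Q\}\|_X$.
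\item Every $f\in\dot A$ has such an expansion with $\|\{w(Q)^{-1/p}\lambda_Q\}\|_X\lesssim\|f\|_{\dot A}$.
\end{enumerate}
\end{theorem}

Two observations account for the simplification. First, $P_jf$ has compact spectrum for the \emph{ordinary} Fourier transform. The product property is therefore classical, and the cubature formula is a statement about ordinary band-limited functions and a doubling measure. Second, weighted polynomial projections on consecutive dyadic grids preserve the same moments, so their differences split directly into atoms on single cubes; see \eqref{eq:pieces}.

The individual tools are not new. The link between Dunkl band-limited functions and entire functions of exponential type is well known; see Gorbachev, Ivanov and Tikhonov \cite[Section~5]{GIT}, who also prove weighted Plancherel--P\'olya inequalities. Lemma~\ref{lem:mean} is Peetre's absorption argument \cite{Pee} for a doubling measure, and Dai \cite{Dai} has a spherical counterpart. We keep the Hahn--Banach step, and the passage from cubature to frames, of \cite{MNW,NPW,CKP,Bui}. The synthesis estimates follow the pattern of \cite{FJ,Bui}. The projections are those of the Calder\'on--Zygmund decomposition for $H^p$ \cite[Chapter~III]{Ste}. No result of \cite{Bui} is used below.

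Section~2 contains two lemmas, from which Theorem~\ref{thm:frame} is deduced at the start of Section~3. The rest of Section~3 proves Theorem~\ref{thm:wavelet}, and Section~4 proves Theorem~\ref{thm:atoms}.

\section{Preliminaries}
We use the following standard facts \cite{dJ,RosLN}. The transform $\F$ is unitary on $L^2(dw)$, is an automorphism of $\Sscr$ and preserves radial functions. The $T_i$ are skew-symmetric, and $\F(Lf)=|\xi|^2\F f$. The kernel $E$ is entire and symmetric, and $E(tx,y)=E(x,ty)$. By R\"osler \cite{Ros99}, there are probability measures $\mu_\xi$, supported in the convex hull of the orbit $G\xi$, such that
\begin{equation}\label{eq:rosler}
 E(i\xi,x)=\int e^{i\ip{\eta}{x}}\,d\mu_\xi(\eta),\qquad x,\xi\in\R^N.
\end{equation}

Write $V_j(x)=w(B(x,2^{-j}))$ and $\rho_j(x,y)=1+2^jd(x,y)$, so that $\rho_j(x,y)\le\rho_j(x,z)\rho_j(z,y)$. The measure $dw$ is $G$-invariant and $V_j(x)\simeq2^{-jN}\prod_{v}(|\ip{x}{v}|+2^{-j})^{\kappa(v)}$. Hence $w(Q)\simeq V_j(x)$ for $Q\in\D_j$ and $x\in3Q$, and for $k\ge j$ and $A>\NN$,
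\begin{equation}\label{eq:volume}
\begin{gathered}
 2^{-j\NN}\lesssim V_j(x)\lesssim2^{(k-j)\NN}V_k(x),\qquad
 V_j(x)\lesssim\rho_j(x,y)^{\NN}V_j(y),\\
 \int\rho_j(x,y)^{-A}\,dw(y)\lesssim V_j(x).
\end{gathered}
\end{equation}

The Dunkl multiplier with symbol $m\in\Sscr$ has the kernel
\begin{equation}\label{eq:Km}
 K_m(x,y)=c_\kappa^{-2}\int m(\xi)E(i\xi,x)E(-i\xi,y)\,dw(\xi)
 =c_\kappa^{-1}\FInv[m\,E(-i\,\cdot,y)](x).
\end{equation}
For a real smooth $\vartheta$ supported in $[1/2,2]$, we write $K_j^\vartheta$ for $K_m$ with $m=\vartheta(2^{-j}|\cdot|)$; thus $K_j=K_j^\Phi$. These kernels are real and symmetric. By \eqref{eq:rosler} and the symmetry of $E$, we have $|\partial_\xi^\alpha E(i\xi,x)|\le|x|^{|\alpha|}$. So $x\mapsto K_j^\vartheta(x,\cdot)$ is a continuous map into $\Scirc$ whose seminorms grow polynomially. It follows that for $f\in\Scirc'$ the function $P_jf(x)=\ip{f}{K_j(x,\cdot)}$ is continuous and of polynomial growth, and that $\ip{P_jf}{\varphi}=\ip{f}{P_j\varphi}$ for $\varphi\in\Sscr$.

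Let $\widehat{\ }$ denote the ordinary Fourier transform. Let $\E(\lambda)$ be the space of continuous functions $h$ of polynomial growth with $\supp\widehat h\subset\overline{B(0,\lambda)}$. Such functions are smooth, and their derivatives have polynomial growth. The space $\E(\lambda)$ is closed under conjugation, and $\E(\lambda)\,\E(\lambda')\subset\E(\lambda+\lambda')$.

\begin{lemma}\label{lem:spectrum}
The functions $K_j^\vartheta(\cdot,y)$ and $P_jf$, $f\in\Scirc'$, belong to $\E(2^{j+1})$.
\end{lemma}

\begin{proof}
Let $\zeta\in\Sscr$ with $\widehat\zeta=0$ on $\overline{B(0,2^{j+1})}$. For $|\xi|\le2^{j+1}$ this ball carries $\mu_\xi$, so \eqref{eq:rosler} gives $\int E(i\xi,x)\zeta(x)\,dx=0$. By \eqref{eq:Km}, $\int K_j^\vartheta(x,\cdot)\zeta(x)\,dx=0$. This integral converges in $\Scirc$, so we may apply $f$ and obtain $\int P_jf\,\zeta\,dx=0$.
\end{proof}

\begin{lemma}[Mean value inequality]\label{lem:mean}
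Let $0<r\le1$, $A>0$, and let $\alpha$ be a multi-index. For $h\in\E(2^{j+2})$ and $x\in\R^N$,
\[
 |2^{-j|\alpha|}\partial^\alpha h(x)|^r\lesssim
 \int\frac{|h(z)|^r}{(1+2^j|x-z|)^A}\,\frac{dw(z)}{V_j(z)}.
\]
\end{lemma}

\begin{proof}
By dilation we may take $j=0$. Call the integral $I$ and put $a=A/r$. Suppose first that $h$ is a bounded element of $\E(5)$, so that
\[
 H=\sup_y\,(1+|x-y|)^{-a}|h(y)|<\infty.
\]
Fix $\phi\in\Sscr$ with $\widehat\phi=1$ on $B(0,6)$. Then $\partial^\beta h=\partial^\beta\phi*h$, an ordinary convolution, and so
\begin{equation}\label{eq:bernstein}
 |\partial^\beta h(y)|\le C_\beta(1+|x-y|)^aH.
\end{equation}
For $0<\varepsilon\le1$ and $z\in B(y,\varepsilon)$, the case $|\beta|=1$ gives
\[
 (1+|x-y|)^{-a}|h(y)|\le2^a(1+|x-z|)^{-a}|h(z)|+C\varepsilon H.
\]
Fix $\varepsilon$ with $C\varepsilon\le\frac12$. By \eqref{eq:volume}, $\int_{B(y,\varepsilon)}dw/V_0\gtrsim1$ uniformly in $y$. Hence the infimum over $z\in B(y,\varepsilon)$ of the first term on the right is at most $C'I^{1/r}$. Thus $H\le C'I^{1/r}+\frac12H$, and \eqref{eq:bernstein} at $y=x$ gives the claim.

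For general $h\in\E(4)$, take $\zeta\in\E(1)\cap\Sscr$ with $|\zeta|\le\zeta(0)=1$, apply the result to $h\,\zeta(\delta\,\cdot)$ and let $\delta\to0$.
\end{proof}

\section{Self-dual wavelet frame and wavelet characterization}

\begin{theorem}[Cubature]\label{thm:cubature}
There is $J_0=J_0(R,\kappa)$ such that, for $J\ge J_0$, $j\in\Z$ and any points $x_Q\in Q\in\D_{j+J}$, there are weights $\frac12w(Q)\le\omega_Q\le\frac32w(Q)$ with
\[
 \int h\,dw=\sum_{Q\in\D_{j+J}}\omega_Qh(x_Q),\qquad h\in\E(2^{j+2})\cap\Sscr.
\]
\end{theorem}

\begin{proof}
It is enough to treat real $h$. Let $x\in Q\in\D_{j+J}$ with $J\ge0$. Lemma~\ref{lem:mean} with $r=1$, applied at the points of $Q$, gives
\[
 |h(x)-h(x_Q)|\le\sqrt N\,2^{-j-J}\sup_Q|\nabla h|
 \le C2^{-J}\int\frac{|h(z)|}{(1+2^j|x-z|)^{\NN+1}}\,\frac{dw(z)}{V_j(z)}.
\]
Integrate in $x$ and use \eqref{eq:volume}. With $C_0=C_0(R,\kappa)$, we get
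\[
 e(h):=\sum_Q\int_Q|h-h(x_Q)|\,dw\le C_02^{-J}\|h\|_1
 \le C_02^{-J}\Big(e(h)+\sum_Qw(Q)|h(x_Q)|\Big).
\]
Choose $J_0$ with $C_02^{-J_0}\le\frac13$. Then
\[
 \Big|\int h\,dw-\sum_Qw(Q)h(x_Q)\Big|\le e(h)\le\frac12\sum_Qw(Q)|h(x_Q)|.
\]
So the quadrature error is a well-defined linear functional of the sequence $\{w(Q)h(x_Q)\}$, of norm at most $\frac12$ on a subspace of the real space $\ell^1$. By the Hahn--Banach theorem it equals $\sum_Qt_Qw(Q)h(x_Q)$ with real $|t_Q|\le\frac12$. Put $\omega_Q=(1+t_Q)w(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Take the weights of Theorem~\ref{thm:cubature}. The formula for $\ip{f}{\psi_Q}$ is the symmetry of $K_j$, and it holds for all $f\in\Scirc'$. If $\varphi\in\Sscr$, then $P_jf\,P_j\varphi\in\E(2^{j+2})\cap\Sscr$ by Lemma~\ref{lem:spectrum}. Therefore
\begin{equation}\label{eq:level}
 \sum_{Q\in\D_{j+J}}\ip{f}{\psi_Q}\ip{\varphi}{\psi_Q}
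 =\int P_jf\,P_j\varphi\,dw=\ip{f}{P_j^2\varphi}.
\end{equation}
Take $f\in\Sscr$ and $\varphi=\bar f$, and sum over $j$. Plancherel's theorem gives $\|S_\Psi f\|_{\ell^2}=\|f\|_2$. Each coordinate of $S_\Psi$ is continuous on $L^2(dw)$, so by density $S_\Psi$ is an isometry of $L^2(dw)$ into $\ell^2$. The identity $S_\Psi^*S_\Psi=I$ is the reconstruction formula, and the convergence is unconditional because $S_\Psi^*$ is bounded on $\ell^2$.
\end{proof}

\medskip\noindent\textbf{Kernel and maximal estimates.}\quad
For the two characterizations we need two more standard results. The first is R\"osler's formula for radial functions \cite{Ros03} (see also \cite{ADH}): if $k=k_0(|\cdot|)\in\Sscr$, then
\begin{equation}\label{eq:radial}
 K_{\F k}(x,y)=c_\kappa^{-1}\int k_0\Big(\sqrt{|x|^2+|y|^2-2\ip{x}{\eta}}\Big)\,d\mu_y(\eta).
\end{equation}
The second concerns the Hardy--Littlewood operator $\M$ of the doubling measure $dw$. It is bounded on $L^t(dw)$ for $1<t\le\infty$, and on $L^t(dw;\ell^u)$ for $1<t<\infty$, $1<u\le\infty$; see \cite{GLY}.

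Bounds of the following kind are known \cite{ADH,Bui24}. They also follow quickly from Lemma~\ref{lem:mean}.

\begin{lemma}\label{lem:kernel}
For all $\alpha$ and $A>0$, we have $|\partial_x^\alpha K_j^\vartheta(x,y)|\lesssim2^{j|\alpha|}V_j(x)^{-1}\rho_j(x,y)^{-A}$.
\end{lemma}

\begin{proof}
By dilation take $j=0$, and write $K=K_0^\vartheta$ and $k=\FInv[\vartheta(|\cdot|)]$. Choose a radial $g\in\Sscr$ with $g\ge(1+|\cdot|)^A|k|$; for instance, mollify $z\mapsto\sup_{B(z,1)}(1+|\cdot|)^A|k|$. The expression under the root in \eqref{eq:radial} is affine in $\eta$ and equals $|x-\sigma y|^2$ at $\eta=\sigma y$. So it is at least $d(x,y)^2$ on $\supp\mu_y$. By \eqref{eq:radial} and \eqref{eq:Km},
\[
 \int\rho_0(z,y)^A|K(z,y)|\,dw(z)\le\int K_{\F g}(z,y)\,dw(z)=\F g(0).
\]
Now apply Lemma~\ref{lem:mean} to $K(\cdot,y)$, with $r=1$ and exponent $A+\NN$. By \eqref{eq:volume},
\[
 |\partial_x^\alpha K(x,y)|\lesssim\frac1{V_0(x)}\int\frac{|K(z,y)|}{\rho_0(x,z)^A}\,dw(z)
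 \le\frac{\F g(0)}{V_0(x)\rho_0(x,y)^A}.\qedhere
\]
\end{proof}

For $0<r<p_*$ put $\M_rg(x)=\max_{\sigma\in G}[\M(|g|^r)(\sigma x)]^{1/r}$ and $a=(2\NN+1)/r$. Splitting into dyadic annuli about the points $\sigma x$ and using \eqref{eq:volume}, we have
\begin{equation}\label{eq:average}
 \int|g(z)|^r\rho_j(x,z)^{-ar}\frac{dw(z)}{V_j(z)}\lesssim\M_rg(x)^r.
\end{equation}
Together with Lemma~\ref{lem:mean} at the point $y$, this gives
\begin{equation}\label{eq:peetre}
 |P_jf(y)|\lesssim\rho_j(x,y)^a\,\M_r(P_jf)(x),\qquad f\in\Scirc',\quad x,y\in\R^N.
\end{equation}
The maximal inequalities show that $\M_r$ acts boundedly on $X$. Moreover, $\|\{g_{j+k}\}_j\|_X=2^{-ks}\|\{g_j\}\|_X$, and $\|\cdot\|_X^{\min\{1,p,q\}}$ is subadditive. Hence, for $\varepsilon>0$,
\begin{equation}\label{eq:convolution}
 \Big\|\Big\{\sum_{\nu\in\Z}2^{(\nu-j)s-\varepsilon|\nu-j|}\M_rg_\nu\Big\}_j\Big\|_X\lesssim\|\{g_j\}\|_X.
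\end{equation}

\medskip\noindent\textbf{Sequence spaces.}\quad
One synthesis estimate serves for both wavelets and atoms. We note first that for $\varphi\in\Scirc$, every Schwartz seminorm of $P_j\varphi$ is at most $2^{-A|j|}$ times a continuous seminorm of $\varphi$, for any $A$. This is clear on the transform side. In particular $\varphi=\sum_jP_j^2\varphi$ in $\Scirc$.

\begin{proposition}\label{prop:synthesis}
Let $\tau_1>s$ and $\tau_2+\NN+s>\NN/p_*$. Suppose that functions $u_Q\in L^2(dw)$ satisfy, for all $A>0$, $Q\in\D_\nu$ and $j\in\Z$, with $m=\min\{j,\nu\}$,
\begin{equation}\label{eq:molecule}
 |P_ju_Q(x)|\le C_A\,2^{-\tau_1(j-m)-\tau_2(\nu-m)}\frac{w(Q)}{V_m(c_Q)}\,\rho_m(x,c_Q)^{-A}.
\end{equation}
If $\|\{b_Q\}\|_X<\infty$, then $\sum_Q|b_Q\ip{u_Q}{\varphi}|<\infty$ for all $\varphi\in\Scirc$, the series $f=\sum_Qb_Qu_Q$ defines an element of $\Scirc'$, and $\|f\|_{\dot A}\lesssim\|\{b_Q\}\|_X$.
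\end{proposition}

\begin{proof}
Choose $0<r<p_*$ such that $\varepsilon=\min\{\tau_1-s,\ \tau_2+\NN+s-\NN/r\}>0$, and put $g_\nu=\sum_{Q\in\D_\nu}|b_Q|\one_Q$. By \eqref{eq:volume}, the ratio $t_Q=w(Q)/V_m(c_Q)$ is $\gtrsim2^{-(\nu-m)\NN}$, so $t_Q^r\lesssim2^{(\nu-m)\NN(1-r)}t_Q$. For $|x-y|\le2^{-j}$, the inclusion $\ell^r\subset\ell^1$ and \eqref{eq:average} give
\begin{align*}
 \Big(\sum_{Q\in\D_\nu}|b_Q|t_Q\rho_m(y,c_Q)^{-a}\Big)^r
 &\lesssim2^{(\nu-m)\NN(1-r)}\int g_\nu(z)^r\rho_m(x,z)^{-ar}\frac{dw(z)}{V_m(z)}\\
 &\lesssim2^{(\nu-m)\NN(1-r)}\M_rg_\nu(x)^r.
\end{align*}
By \eqref{eq:molecule} with $A=a$, it follows that
\[
 U_j(y):=\sum_{Q\in\D}|b_QP_ju_Q(y)|\lesssim W_j(x):=\sum_\nu2^{(\nu-j)s-\varepsilon|\nu-j|}\M_rg_\nu(x),
\]
and $\|\{W_j\}\|_X\lesssim\|\{b_Q\}\|_X$ by \eqref{eq:convolution}. Since $x\in B(y,2^{-j})$ is arbitrary,
\[
 U_j(y)\lesssim V_j(y)^{-1/p}\|W_j\|_p\lesssim2^{j(\NN/p-s)}\|\{b_Q\}\|_X.
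\]
For $\varphi\in\Scirc$ we have $\ip{u_Q}{\varphi}=\sum_j\ip{P_ju_Q}{P_j\varphi}$, and therefore
\[
 \sum_Q|b_Q\ip{u_Q}{\varphi}|\lesssim\|\{b_Q\}\|_X\sum_j2^{j(\NN/p-s)}\|P_j\varphi\|_1.
\]
The last sum is a continuous seminorm on $\Scirc$, so $f\in\Scirc'$. Testing against $K_j(x,\cdot)$ gives $|P_jf|\le U_j\lesssim W_j$, which proves the norm estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wavelet}]
For $x\in Q\in\D_{j+J}$, \eqref{eq:peetre} gives
\[
 w(Q)^{-1/2}|\ip{f}{\psi_Q}|\simeq|P_jf(x_Q)|\lesssim\M_r(P_jf)(x).
\]
Hence $S_\Psi$ is bounded.

For $Q\in\D_{k+J}$ put $u_Q=w(Q)^{1/2}\psi_Q$. Then $P_ju_Q=0$ if $|j-k|\ge2$. Otherwise $P_ju_Q=(w(Q)\omega_Q)^{1/2}K_j^\vartheta(\cdot,x_Q)$ with $\vartheta(t)=\Phi(t)\Phi(2^{j-k}t)$. By Lemma~\ref{lem:kernel} and \eqref{eq:volume}, the bound \eqref{eq:molecule} holds for any $\tau_1,\tau_2$. Proposition~\ref{prop:synthesis} shows that $T_\Psi$ is bounded.

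Finally, summing \eqref{eq:level} over $j$ gives $\ip{T_\Psi S_\Psi f}{\varphi}=\ip{f}{\varphi}$ for $\varphi\in\Scirc$.
\end{proof}

\section{Atomic decomposition}
We begin with the usual two-scale estimate; compare \cite[Lemma~4.1]{Bui}. Its first part needs no cancellation, and we use that part in both directions of the theorem.

\begin{lemma}\label{lem:bump}
Let $Q\in\D_\nu$, and let $u\in C_c^{2M}$ be supported in $3Q$ with $|\partial^\beta u|\le2^{\nu|\beta|}$ for $|\beta|\le2M$. For every $A>0$,
\begin{equation}\label{eq:high}
 |P_ju(x)|\lesssim2^{-2M(j-\nu)}\rho_\nu(x,c_Q)^{-A},\qquad j\ge\nu.
\end{equation}
If also $\int x^\gamma u\,dw=0$ for $|\gamma|\le L_0$, then
\begin{equation}\label{eq:low}
 |P_ju(x)|\lesssim2^{-(L_0+1)(\nu-j)}\frac{w(Q)}{V_j(c_Q)}\rho_j(x,c_Q)^{-A},\qquad j<\nu.
\end{equation}
\end{lemma}

\begin{proof}
The identity
\[
 \frac{u(x)-u(\sigma_vx)}{\ip{v}{x}}=\frac2{|v|^2}\int_0^1\ip{v}{\nabla u(tx+(1-t)\sigma_vx)}\,dt
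\]
bounds the derivatives of $T_iu$ of order $n$ by the supremum of those of $u$ of order $n+1$. Hence $|L^Mu|\lesssim2^{2M\nu}$. Also $L^Mu$ is supported in $\bigcup_\sigma\sigma(3Q)$. With $\vartheta(t)=t^{-2M}\Phi(t)$,
\[
 P_ju(x)=2^{-2Mj}\int K_j^\vartheta(x,y)L^Mu(y)\,dw(y).
\]
If $j\ge\nu$, then $\rho_\nu(x,c_Q)\lesssim\rho_j(x,y)$ for $y\in\supp L^Mu$. So Lemma~\ref{lem:kernel} and \eqref{eq:volume} give \eqref{eq:high}.

If $j<\nu$, subtract from $K_j(y,x)$ in $P_ju(x)=\int K_j(y,x)u(y)\,dw(y)$ its Taylor polynomial in $y$ of degree $L_0$ at $c_Q$. By Lemma~\ref{lem:kernel}, the remainder on $3Q$ is $\lesssim2^{-(L_0+1)(\nu-j)}V_j(c_Q)^{-1}\rho_j(x,c_Q)^{-A}$. This gives \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}\,\textup{(i)}]
By Lemma~\ref{lem:bump}, the functions $u_Q=w(Q)^{1/p}a_Q$ satisfy \eqref{eq:molecule} with $\tau_1=2M$ and $\tau_2=L_0+1$. Apply Proposition~\ref{prop:synthesis}.
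\end{proof}

For $Q\in\D_\nu$ we write $u=O_Q(\theta)$ if $u$ is smooth, supported in $3Q$, and $|\partial^\beta u|\lesssim_\beta2^{\nu|\beta|}\theta$ for every $\beta$. By mollifying the functions $\one_Q$ we get $\chi_Q=O_Q(1)$ with
\[
 \chi_Q\ge0,\qquad\chi_Q=1\text{ on }\tfrac12Q,\qquad
 \supp\chi_Q\subset\operatorname{int}\tfrac32Q,\qquad\sum_{Q\in\D_\nu}\chi_Q=1.
\]
Let $\{\pi_{Q,i}\}_i$ be a real orthonormal basis of the polynomials of degree at most $L_0$ for the measure $\chi_Q\,dw/w(Q)$. For continuous $g$ put
\[
 e_{Q,i}=\chi_Q\pi_{Q,i},\qquad
 \Pi_Qg=\frac1{w(Q)}\sum_i\ip{g}{e_{Q,i}}\,e_{Q,i},\qquad
 \Pi_\nu g=\sum_{Q\in\D_\nu}\Pi_Qg.
\]
Below, \emph{moments} are those of degree at most $L_0$ with respect to $dw$.

\begin{lemma}\label{lem:projection}
We have $e_{Q,i}=O_Q(1)$, and $\Pi_Qg$ has the same moments as $\chi_Qg$. If $g$ has compact support, then $\Pi_\nu g$ has the same moments as $g$.
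\end{lemma}

\begin{proof}
Let $\pi=\pi_{Q,i}$ and $H=\sup_{\frac12Q}|\pi|$. Norms on a finite-dimensional space are equivalent, so after rescaling $|\partial^\beta\pi|\lesssim2^{\nu|\beta|}H$ on $3Q$. In particular $|\pi|\ge H/2$ on a subcube of $\frac12Q$ of side $c2^{-\nu}$. That subcube has measure $\gtrsim w(Q)$, so the normalization of $\pi$ gives $H\lesssim1$. Thus $e_{Q,i}=O_Q(1)$. Orthonormality gives $\ip{\Pi_Qg}{\pi_{Q,i}}=\ip{\chi_Qg}{\pi_{Q,i}}$, which is the second claim. Summing over $Q$ gives the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}\,\textup{(ii)}]
Put $f_j=P_j^2f$, so that $f=\sum_jf_j$ in $\Scirc'$. Fix $0<r<p_*$ and $B=|s|+1$. For $Q\in\D_\nu$ and $j\ge\nu$ set
\[
 \theta_{j,Q}=2^{-B(j-\nu)}\inf_Q\M_r(P_jf),\qquad\theta_Q=\sum_{j\ge\nu}\theta_{j,Q}.
\]
By \eqref{eq:convolution}, $\|\{\theta_Q\}\|_X\lesssim\|f\|_{\dot A}$.

\emph{Local estimates.} By \eqref{eq:peetre}, for every $x\in Q$,
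\[
 |P_jf(y)|\lesssim2^{a(j-\nu)}\rho_\nu(y,c_Q)^a\,\M_r(P_jf)(x).
\]
For $j=\nu$, integrate this against the bound of Lemma~\ref{lem:kernel} for the derivatives of $K_\nu$. For $j\ge\nu$ and $u=O_Q(1)$, write $\ip{f_j}{u}=\ip{P_jf}{P_ju}$ and use \eqref{eq:high}, with $M$ replaced by an integer larger than $(a+B)/2$ and with $A>a+\NN$. We obtain
\begin{equation}\label{eq:local}
 \chi_Qf_\nu=O_Q(\theta_{\nu,Q}),\qquad
 |\ip{f_j}{u}|\lesssim w(Q)\theta_{j,Q}\quad\text{if }u=O_Q(1).
\end{equation}

\emph{The atoms.} For $Q\in\D_\nu$ define
\begin{equation}\label{eq:pieces}
 u_{j,Q}=\begin{cases}
 \chi_Qf_j-\Pi_Qf_j,&j=\nu,\\
 \Pi_{\nu+1}(\chi_Qf_j)-\Pi_Qf_j,&j>\nu.
 \end{cases}
\end{equation}
By Lemma~\ref{lem:projection}, the moments of $u_{j,Q}$ vanish. By \eqref{eq:local}, $\Pi_Qf_j=O_Q(\theta_{j,Q})$. Next,
\[
 \Pi_{\nu+1}(\chi_Qf_j)=\sum_{Q'\in\D_{\nu+1}}\frac1{w(Q')}\sum_i\ip{f_j}{\chi_Qe_{Q',i}}\,e_{Q',i},
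\]
where only the boundedly many $Q'$ with $\frac32Q'\cap\frac32Q\ne\emptyset$ contribute. For these, $\frac32Q'\subset3Q$ and $w(Q')\simeq w(Q)$, and both $e_{Q',i}$ and $\chi_Qe_{Q',i}$ are $O_Q(1)$. So \eqref{eq:local} gives $u_{j,Q}=O_Q(\theta_{j,Q})$ in all cases. Consequently, for a fixed large $C$,
\[
 \sum_{j\ge\nu}u_{j,Q}=\lambda_Qa_Q,\qquad\lambda_Q=Cw(Q)^{1/p}\theta_Q,
\]
where $a_Q$ is a $(p;M,L_0)$-atom for $Q$ (take $a_Q=0$ if $\theta_Q=0$). These coefficients satisfy the required estimate.

\emph{Summation.} Fix $\varphi\in\Scirc$. Multiplying each $u_{j,Q}$ by a unimodular constant does not affect the last conclusion. Choose the constants so that all pairings with $\varphi$ become nonnegative. Proposition~\ref{prop:synthesis}, applied as in part (i), then shows that $\sum_{j,Q}|\ip{u_{j,Q}}{\varphi}|<\infty$.

For fixed $j$ and $n\le j$, the sum of \eqref{eq:pieces} telescopes:
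\[
 \sum_{\nu=n}^j\sum_{Q\in\D_\nu}u_{j,Q}=f_j-\Pi_nf_j.
\]
By \eqref{eq:volume},
\[
 \sup_{Q\in\D_\nu}\theta_{j,Q}\lesssim2^{-B(j-\nu)+\nu\NN/p}\|\M_r(P_jf)\|_p.
\]
Since the cubes $3Q$, $Q\in\D_\nu$, have bounded overlap, the inner sums converge boundedly, and $\|\Pi_nf_j\|_\infty\to0$ as $n\to-\infty$. Fubini's theorem now gives
\[
 \sum_{Q\in\D}\lambda_Q\ip{a_Q}{\varphi}
 =\sum_j\sum_{\nu\le j}\sum_{Q\in\D_\nu}\ip{u_{j,Q}}{\varphi}
 =\sum_j\ip{f_j}{\varphi}=\ip{f}{\varphi}.\qedhere
\]
\end{proof}

\end{document}
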